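# Minimax Regret of Sequential Posted Pricing with Bandit Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential posted pricing is a standard way to sell limited inventory, but good prices depend on value distributions that the seller must learn. We study a seller who offers $k$ units to $n$ independent buyers in each of $T$ rounds and observes only her revenue. Prior work found the right exponent of $T$ for one unit and left the dependence on $n$ undetermined. We determine the minimax regret in all three parameters, up to logarithmic factors, whenever $k\le n/2$ and $kT\ge n$. It is $\widetilde\Theta(n^{1/3}(kT)^{2/3})$ for general distributions and $\widetilde\Theta\big(\sqrt{nkT}\cdot\min\{k^{1/4},(1+T/n)^{1/10}\}\big)$ for regular distributions. For one unit, the rates are $\widetilde\Theta(n^{1/3}T^{2/3})$ and $\widetilde\Theta(\sqrt{nT})$. Our algorithms run in polynomial time and need no smoothness assumption.

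## 1 Introduction

*Sequential posted pricing* is among the simplest selling mechanisms. Buyers arrive one at a time, and each receives a take-it-or-leave-it price that may depend on the remaining stock. When the value distributions are known, a dynamic program gives the optimal prices.

A seller who does not know the distributions must learn them over repeated selling seasons, or *rounds*. She never observes a value. Her pricing problems are also coupled. The opportunity cost of a sale depends on the distributions of all later buyers, so it keeps changing while she learns.

Singla and Wang [16] introduced the bandit version of this problem for one unit. They obtain regret $\widetilde O(\mathrm{poly}(n)\sqrt T)$ for regular distributions and $\widetilde O(\mathrm{poly}(n)T^{2/3})$ for general ones. The accompanying lower bounds come from a single buyer and do not grow with $n$. Agarwal et al. [2] give a general framework that also covers $k$ units. After discretizing prices, their generic bound becomes $\widetilde O(k(nT)^{2/3})$, and it does not benefit from regularity. We therefore ask: *How does the optimal regret depend on the numbers of buyers and units, and how much does regularity help?*

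**Our results.** We answer both questions up to factors polylogarithmic in $nT$. Suppose $k\le n/2$ and $kT\ge n$.

- *General distributions:* the minimax regret is $\widetilde\Theta(n^{1/3}(kT)^{2/3})$.
- *Regular distributions:* the minimax regret has three regimes.

| Horizon | Minimax regret |
|---|---|
| $n/k\le T\le n$ | $\widetilde\Theta(\sqrt{nkT})$ |
| $n\le T\le nk^{5/2}$ | $\widetilde\Theta(n^{2/5}k^{1/2}T^{3/5})$ |
| $T\ge nk^{5/2}$ | $\widetilde\Theta(k^{3/4}\sqrt{nT})$ |

For $k=1$, this gives matching upper and lower bounds in both settings of [16]. One algorithm attains all three regular rates. The condition $k\le n/2$ is used only in the lower bounds.

**Technique overview.** We build on the approach of Deng, Li, Tang and Zhang [5] to autobidding in first-price auctions. They observe that mixtures of bids fill out the convex hull of the allocation-payment curve, and that a single multiplier selects the optimal point of this hull. They then optimize against an optimistic estimate of the unknown distribution. With one-bit feedback, they estimate the whole curve and obtain regret $\widetilde O(T^{3/4})$.

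We use the same structure to avoid learning the whole curve. A batch of past offers is a mixture of prices, so its average outcome lies in the convex hull of the curve. For a regular buyer, two batches then bound the demand at prices that were never tried. This gives an optimistic estimate whose total error is small whenever the posted prices are nearly optimal for one common multiplier (Section 5).

It remains to count the multipliers (Section 3). One multiplier describes the optimal prices up to an error of $\sqrt k$ per round. With $\widetilde O(\sqrt k)$ multipliers per buyer, the error is controlled by the regret itself. These two descriptions give the two terms of the minimum, and Section 6 shows that both are tight.

### 1.1 Related Work

The closest works are [16] and [2], discussed above. Zhuo et al. [19] study multi-unit pricing with finitely many prices as a Markov decision process with bandit feedback. Kleinberg and Leighton [11] treat one buyer, and Babaioff et al. [4] treat one round with identical buyers. Paes Leme et al. [13, 14] study pricing queries to one buyer. They show in [14] that regular distributions have $\varepsilon$-accurate descriptions of size $\widetilde\Theta(\varepsilon^{-1/2})$, which is the phenomenon behind our exponent $3/5$. Jin et al. [10] learn posted prices from full samples. Gatmiry et al. [9] and Wang [17] study repeated prophet inequalities, where the objective is welfare.

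Several of our tools are borrowed. Optimism through stochastic dominance appears in [2, 5], and optimistic dynamic programming in [3]. The $\sqrt k$ fluid bound is classical [8, 18]. Using convexity to extrapolate confidence bounds is familiar from convex bandits [1] and confidence bands [6]. Counting errors scale by scale follows [15], and counting a monotone set along diagonals goes back to Minty [12]. Identifying buyers through small price perturbations is from [16].

## 2 Preliminaries

In each of $T$ rounds, the seller has $k\le n$ units, and buyers $1,\dots,n$ arrive in order. Buyer $i$ has a fresh independent value $v_i\in[0,1]$, with unknown *demand curve* $q_i(p)=\Pr[v_i\ge p]$. Before the round, the seller chooses a *table*, which specifies a price in $[0,1]$ for every buyer and stock level. Let $J_i$ be the stock when buyer $i$ arrives. If $J_i\ge1$, the buyer receives an *offer* at the specified price $p_i$ and buys if $v_i\ge p_i$.

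A distribution is *regular* if $1/q$ is convex on $[0,1]$, where $1/0=\infty$. This is Myerson's condition of nondecreasing virtual values [7], with an atom allowed at the top of the support.

**Benchmark and regret definitions.** Let $\mathsf{OPT}$ be the largest expected revenue of a table in one round. The regret of an algorithm is $T\cdot\mathsf{OPT}$ minus its expected total revenue. We assume $kT\ge n$, since otherwise the trivial bound $kT$ is smaller than our upper bounds.

**The feedback models.** We distinguish two kinds of feedback.

- **Bandit feedback:** the seller observes only the total revenue of the round.
- **Purchase feedback:** the seller observes which buyers bought.

Our upper bounds hold with bandit feedback. Our lower bounds hold with purchase feedback, even if the seller may *skip* a buyer. We treat a skip as an offer with demand $0$.

We use one concentration inequality throughout. Let $\beta=90\ln(4nT)$.

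**Lemma 2.1.** *Let $y_1,\dots,y_N\in\{0,1\}$ be adapted, with conditional means $\pi_r$ and $N\le nT$. Let $w_r\in[0,1]$ be predictable. With probability at least $1-(4nT)^{-9}$, all partial sums $Y=\sum_{r\le s}w_ry_r$ and $Q=\sum_{r\le s}w_r\pi_r$ satisfy $|\sqrt Y-\sqrt Q|\le\sqrt\beta$.*

*Proof.* Put $\ell=\beta/9$. For $0<\lambda\le1$, both processes $\exp(\pm\lambda(Y-Q)-\lambda^2Q)$ are supermartingales. Ville's inequality and a union bound give $|Y-Q|\le\lambda Q+\ell/\lambda$ for all powers of two $\lambda\in[1/N,1]$, with the stated probability. Hence $|Y-Q|\le2\ell$ if $Q\le\ell$, and $|Y-Q|\le3\sqrt{\ell Q}$ otherwise. Either bound implies the claim. ∎

## 3 Optimal Pricing Strategy

In this section the demand curves are known. We recall the dynamic program and then show that every good table is described by few multipliers. Missing proofs are in Appendix A.

### 3.1 Characterizing the Optimal Table

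Let $P$ be either $[0,1]$ or a grid $\{0,1/L,\dots,1\}$. On a grid, we allow arbitrary functions $q_i:P\to[0,1]$.

**Definition 3.1 (Profit and gap).** For a cost $c\in[0,1]$, define
$$h_i(c)=\max_{p\in P}(p-c)q_i(p),\qquad g_i(p,c)=h_i(c)-(p-c)q_i(p).$$

The function $h_i$ is convex, nonincreasing and $1$-Lipschitz, with $h_i(1)=0$. Dropping the index $i$, direct expansion gives
$$g(p,c')+g(p',c)=g(p,c)+g(p',c')-(c-c')(q(p)-q(p')).\tag{1}$$
Since gaps are nonnegative,
$$(c-c')(q(p)-q(p'))\le g(p,c)+g(p',c').\tag{2}$$

The dynamic program is $V_{n+1}\equiv0$, $V_i(0)=0$ and
$$V_i(j)=V_{i+1}(j)+h_i(c_i(j)),\qquad c_i(j)=\Delta_{i+1}(j),\qquad\Delta_i(j)=V_i(j)-V_i(j-1).$$
We set $\Delta_i(0)=1$. The multiplier $c_i(j)$ is the opportunity cost of selling to buyer $i$ with $j$ units left.

**Lemma 3.2.** *(a) For $j\ge1$, we have $\Delta_i(j)=c_i(j)+h_i(c_i(j))-h_i(c_i(j-1))$ and*
$$0\le c_i(j)\le\Delta_i(j)\le c_i(j-1)\le1.$$
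*(b) If a table has expected revenue $\mathrm{Rev}$ against demand curves $q_i'$, possibly different from $q_i$, then*
$$V_1(k)-\mathrm{Rev}=\mathbb E\sum_{i:J_i\ge1}\Big[h_i(c_i(J_i))-(p_i-c_i(J_i))\,q_i'(p_i)\Big].$$

When $q'=q$, we call this difference the *loss* of the table. It equals the expected total gap, so $V_1(k)$ is the optimal revenue on $P$.

**Lemma 3.3.** *For any integer $L\ge1$, the problem with bandit feedback reduces to the problem on the grid $\{0,1/L,\dots,1\}$ with purchase feedback and benchmark $V_1(k)$. The reduction adds at most $3kT/L$ to the regret. It preserves monotonicity of $q_i$ and convexity of $1/q_i$.*

Until Section 6 we work with the grid problem. We write $\mathcal R$ for its regret, which is the expected sum of the losses of the $T$ tables.

### 3.2 Describing Good Tables by Few Multipliers

The multiplier can vary considerably with the stock.

**Example 3.4.** Suppose buyer $i$ is followed by $2k$ buyers with demand $1/(1+p)$. Price $1$ is optimal for all of them, so $c_i(j)=\Pr[\mathrm{Bin}(2k,1/2)\ge j]$. This changes by a constant as $j$ moves from $k-\sqrt k$ to $k$.

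**Theorem 3.5 (Few multipliers).** *Fix the demand curves. There are $\lambda\in[0,1]$ and integer windows $[j_i^-,j_i^+]$ of length $O(\beta\sqrt k)$ such that every table with loss $r$ satisfies*
$$\mathbb E\sum_{i:J_i\ge1}g_i(p_i,\lambda)\le r+\sqrt k,\tag{3}$$
$$\mathbb E\sum_{i:\,1\le J_i\notin[j_i^-,j_i^+]}g_i(p_i,c_i(J_i^\circ))=O(\beta kr+1/T).\tag{4}$$
*Here $J_i^\circ$ is the endpoint of the window nearest to $J_i$.*

Inequality (3) follows from linear programming duality. For (4), we run the optimal table alongside the given one. Its stock stays inside the windows (Lemma A.1). Any difference between the two tables' multipliers can then be charged to the loss (Lemma A.2). Both $\lambda$ and the windows are used only in the analysis.

## 4 No-Regret Pricing Algorithm for General Distributions

This section presents the optimistic scheme shared by both of our algorithms.

**Algorithm descriptions.** Fix a buyer and a grid interval $I$. Let $N_I$ be the number of past offers to this buyer with price in $I$, and let $Y_I$ be the number accepted. Let $Q_I$ be the sum of the true demands at these offers. For a single price $p$, define
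$$\mathrm{UCB}(p)=(\sqrt{Y_p}+\sqrt\beta)^2/N_p,$$
which is infinite when $N_p=0$.

> **Algorithm 1.** Set $L=\lceil(kT/n)^{1/3}\rceil$. In each round:
> 1. For every buyer, set $\bar q_i(p)=\min\{1,\mathrm{UCB}(p)\}$.
> 2. Solve the dynamic program for $\bar q$, obtaining $\bar h_i$ and $\bar c_i(j)$.
> 3. For buyer $i$ and stock $j$, post a maximizer of $(p-\bar c_i(j))\,\bar q_i(p)$.

**Algorithm performance.** Let $\mathcal E$ be the event that the conclusion of Lemma 2.1 holds for every buyer, grid interval $I$ and grid price $p\notin I$, with each of the weights
$$\mathbf 1\{p_r\in I\}\qquad\text{and}\qquad\mathbf 1\{p_r\in I\}\,\frac{|p_r-p|}{\max_{x\in I}|x-p|}.$$
Here $p_r$ is the price of the buyer's $r$-th offer. Whenever $L<4nT$, we have $\Pr[\mathcal E^c]\le1/(nT)$.

Define the *excess* of an offer at price $x$ and optimistic cost $\bar c$ by
$$e=\bar h_i(\bar c)-(x-\bar c)q_i(x).$$

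**Lemma 4.1.** *Suppose $\bar q_i\ge q_i$ whenever the inequalities defining $\mathcal E$ hold for the data so far. Then, whichever grid prices are posted, $\mathcal R\le\mathbb E[\mathbf 1_{\mathcal E}\sum_{\mathrm{offers}}e]+3$.*

The proof is in Appendix B.

**Theorem 4.2.** *For arbitrary distributions, Algorithm 1 has regret $\widetilde O(n^{1/3}(kT)^{2/3})$.*

*Proof.* Fix a buyer and a price with demand $q$. On $\mathcal E$, after $l\ge1$ offers at this price,
$$q\le\mathrm{UCB}\le q+4\sqrt{\beta q/l}+4\beta/l.$$
So $N$ such offers have total excess $\widetilde O(1+\sqrt{Nq})$. The expected sum of $Nq$ over all $n(L+1)$ pairs is the expected number of sales, which is at most $kT$. By Cauchy–Schwarz and Lemmas 3.3 and 4.1, the regret is $\widetilde O(nL+\sqrt{nLkT}+kT/L)$. Substituting $L$ proves the claim. ∎

## 5 No-Regret Pricing Algorithm for Regular Distributions

For regular buyers, we use a much finer grid and share information across prices. Let $L$ be the least power of two that is at least $2nT$.

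**Algorithm descriptions.** We add two components to Algorithm 1. Both run separately for each buyer.

The first is *extrapolation*. For a price $p$ and an interval $I$, let $\hat U_I=N_I/Y_I$. Let $\hat D_I$ be the mean distance from $p$ of the accepted prices in $I$. A pair of grid intervals $(I',I)$ is *admissible* for $p$ if:

- both lie strictly on the same side of $p$;
- within each, the largest distance from $p$ is at most $6/5$ times the smallest;
- every point of $I$ is at least $6/5$ times as far from $p$ as every point of $I'$;
- $\delta:=\sqrt{\beta/\min\{Y_I,Y_{I'}\}}\le1/10$.

With $\hat\rho=\hat D_{I'}/\hat D_I$, such a pair gives the following lower estimate of $1/q(p)$:
$$\frac{\hat U_{I'}-\hat\rho\,\hat U_I}{1-\hat\rho}-500\,\delta\,(\hat U_I+\hat U_{I'}).\tag{5}$$

The second component is *binary search*. It is needed because extrapolation says nothing where no sale has occurred. For each level $z\in\{1,1/2,\dots,2/L\}$, keep endpoints $a_z<b_z$, initially $-1/L$ and $1+1/L$. The search is *finished* when $b_z-a_z=1/L$. Otherwise, let $x_z$ be the midpoint, rounded down to the grid. If $\mathrm{UCB}(x_z)\le z/2$, set $b_z\gets x_z$. If this fails and $Y_{x_z}\ge4\beta$, set $a_z\gets x_z$. If neither holds, the search waits for more data.

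> **Algorithm 2.** In each round:
> 1. Advance every search as far as the data allow.
> 2. For every buyer and price, let $1/\bar q_i(p)$ be the largest of: $1$; $1/\mathrm{UCB}(p)$; the values (5) over admissible pairs; and $2/z$ over levels with $b_z\le p$.
> 3. Solve the dynamic program for $\bar q$.
> 4. For buyer $i$ and stock $j$, let $p$ maximize $(p-\bar c_i(j))\,\bar q_i(p)$. If $\bar q_i(p)\in(z/2,z]$ for a level $z$ whose search is unfinished, post $x_z$ and call the offer a *probe*. Otherwise post $p$.

Each round takes time polynomial in $n$ and $T$.

**Algorithm performance.**

**Theorem 5.1.** *For regular distributions, Algorithm 2 has regret*
$$\widetilde O\Big(\sqrt{nkT}\cdot\min\{k^{1/4},(1+T/n)^{1/10}\}\Big).$$

*Proof.* By Lemma 3.3, it suffices to bound $\mathcal R$. The lemmas used below are proved in Appendix C.

- **Step 1 – Validity and the cost of probes (see Lemmas C.1 and C.2).** On $\mathcal E$, we have $\bar q_i\ge q_i$, and the probes have total excess $\widetilde O(n)\le\widetilde O(\sqrt{nkT})$. By Lemma 4.1, it remains to bound the excess of the other offers.

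- **Step 2 – Excess around one multiplier (see Lemma C.4).** Take any set $\mathcal A$ of non-probe offers to one buyer and any cost $c$. Let $S$ be their total demand and $G$ their total gap at $c$. On $\mathcal E$, their total excess is at most $|\mathcal A|/L+\widetilde O(\sqrt S+S^{2/5}G^{1/5})$.

  Now consider $\nu$ disjoint such groups, each with its own cost, whose gaps have expected total at most $\Gamma$. Their expected total demand is at most $kT$. By Hölder's and Jensen's inequalities, their expected excess on $\mathcal E$ is
$$\widetilde O\big(\sqrt{\nu kT}+(\nu kT)^{2/5}\Gamma^{1/5}\big).\tag{6}$$

- **Step 3 – One multiplier for all offers.** Use one group per buyer, with cost $\lambda$. By (3), we may take $\Gamma=\mathcal R+T\sqrt k$. Thus
$$\mathcal R=\widetilde O\big(\sqrt{nkT}+n^{2/5}k^{1/2}T^{3/5}+(nkT)^{2/5}\mathcal R^{1/5}\big).$$
Solving gives $\mathcal R=\widetilde O(\sqrt{nkT}\,(1+T/n)^{1/10})$.

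- **Step 4 – One multiplier per stock level in the window.** Group the offers inside the windows by buyer $i$ and stock $j$, with cost $c_i(j)$. Here $\nu=\widetilde O(n\sqrt k)$ and $\Gamma=\mathcal R$. Group the other offers by buyer and by the side of the window, with cost $c_i(j_i^\pm)$. Here $\nu=2n$, and (4) gives $\Gamma=\widetilde O(k\mathcal R+1)$. With $X=k^{3/4}\sqrt{nT}$, two applications of (6) give
$$\mathcal R=\widetilde O\big(X+X^{4/5}(\mathcal R+1)^{1/5}\big).$$
Hence $\mathcal R=\widetilde O(X)$. ∎

## 6 Matching Lower Bounds

**Theorem 6.1.** *Let $k\le n/2$ and $kT\ge n$. Even with purchase feedback and skipping, every algorithm has worst-case regret*

*(a) $\Omega\big(n^{1/3}(kT)^{2/3}/\min\{k,\ln(2T)\}\big)$ over general distributions;*

*(b) $\Omega\big(\sqrt{nkT}\cdot\min\{k^{1/4},(1+T/n)^{1/10}\}\big)$ over regular distributions, and also over regular distributions with densities.*

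*Proof.* Let $m=n-k$. We give the last $k$ buyers deterministic values $w_1\ge\dots\ge w_k$, so that $\Delta_{m+1}(j)=w_j$. The hidden parameters lie among the first $m$ buyers. Appendix D proves the following steps.

- **Step 1 – One multiplier per buyer (see Lemma D.1).** We hide an independent pricing problem at each buyer. This proves (a). It also gives $\Omega(\sqrt{nT/k})$ for regular buyers, which proves (b) for bounded $k$.
- **Step 2 – Many multipliers per buyer (see Lemma D.2).** We let the multiplier vary over the stock levels reached by random fluctuations. Each level makes a different part of the demand curve relevant, and the seller cannot cheaply steer the stock toward the parts she has learned. This proves (b) for $k$ above an absolute constant.
- **Step 3 – Removing atoms (see Lemma D.3).** The regular instances can be smoothed without weakening the bound. ∎

## A Missing Proofs in Section 3

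*Proof of Lemma 3.2.* Subtracting the recursions for $j$ and $j-1$ gives the identity in (a). For $j=1$ it uses $h_i(1)=0$. The inequalities follow by backward induction, since $h_i$ is nonincreasing and $1$-Lipschitz.

For (b), the bracket is the conditional expectation of $V_i(J_i)-V_{i+1}(J_{i+1})$ minus the payment of buyer $i$. The sum telescopes. ∎

*Proof of Lemma 3.3.* In place of the grid price $x$, offer buyer $i$ the price $t_i(x)=(Lx+2^{-i})/(L+1)$. The fractional part of $(L+1)$ times the revenue is the sum of $2^{-i}$ over the purchasers, so it identifies them. The new demand curve is $q_i\circ t_i$, which keeps both shape properties because $t_i$ is increasing and affine. Since $|t_i(x)-x|\le1/L$, actual and nominal revenue differ by at most $k/L$ per round.

Let $h_i$ and $V_i$ refer to the new curves. For $p\in[0,1]$, either $p\le2/L$, or the largest grid point $x$ with $t_i(x)\le p$ satisfies $x\ge p-2/L$. Together with $h_i\ge0$, this gives $h_i(c)\ge(p-2/L-c)q_i(p)$. Apply Lemma 3.2(b) to the optimal table of the original problem. It sells at most $k$ units, so $V_1(k)\ge\mathsf{OPT}-2k/L$. ∎

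For the rest of this appendix, fix an optimal table whose price for buyer $i$ depends only on $c_i(j)$. Let $J_i^*$ be its stock and $q_i^*(j)$ its sale probability, with $q_i^*(0)=0$. By (2), $q_i^*(j)$ is nondecreasing in $j$.

**Lemma A.1.** *There are windows of length $O(\beta\sqrt k)$ such that, with probability at least $1-1/(nT)$, we have $j_i^-<J_i^*<j_i^+$ for all $i$.*

*Proof.* Fix $i$. For $l\le i$, let $f_l(j)$ be the expected stock at buyer $i$ when the table starts from stock $j$ at buyer $l$. Put $d_l(j)=f_l(j)-f_l(j-1)$ and $d_l(0)=0$. Then $d_i(j)=1$ for $j\ge1$, and
$$d_l(j)=(1-q_l^*(j))\,d_{l+1}(j)+q_l^*(j-1)\,d_{l+1}(j-1).$$
The two weights sum to at most $1$, so $d_l(j)\in[0,1]$. With $y_l$ indicating a sale,
$$J_i^*-\mathbb EJ_i^*=-\sum_{l<i}d_{l+1}(J_l^*)\,\big(y_l-q_l^*(J_l^*)\big).$$
Lemma 2.1 applies with $Y\le k$. It bounds the absolute value of this sum by $\sqrt\beta\,(2\sqrt k+\sqrt\beta)$. A union bound over $i$ finishes the proof. ∎

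Now run a table with loss $r$ on the same values as the optimal table. Let $a=\max\{J_i,J_i^*\}$ and $b=\min\{J_i,J_i^*\}$. If $a\ge b+2$, define
$$\Phi_i=\Delta_i(b+1)-\Delta_i(a),\qquad\gamma_i^+=g_i(p_i,c_i(J_i^+)),$$
where $J_i^+$ is the integer next to $J_i$ in the direction of $J_i^*$. Otherwise set $\Phi_i=\gamma_i^+=0$. Also let $\gamma_i=g_i(p_i,c_i(J_i))$. A seller without stock is regarded as skipping, which has gap $0$ at cost $c_i(0)=1$.

**Lemma A.2.** *We have $\mathbb E\sum_i\gamma_i^+\le r$, and $\Pr[\max_i\Phi_i>x]\le r/x$ for all $x>0$.*

*Proof.* We have $\Phi_1=0$, $\Phi_i\ge0$ and $\mathbb E\sum_i\gamma_i=r$. By optional stopping, it suffices to prove
$$\mathbb E[\Phi_{i+1}\mid\text{past}]\le\Phi_i+\gamma_i-\gamma_i^+.$$
Write $c_j=c_i(j)$, and let $p^a,p^b$ be the prices of the sellers with stocks $a,b$. The optimal table has gap zero, so $g(p^a,c_a)+g(p^b,c_b)=\gamma_i$.

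If $a=b$, then $\Phi_{i+1}=0$.

If $a=b+1$, then $\Phi_{i+1}=0$ unless only the seller with stock $b$ sells. This has probability $(q(p^b)-q(p^a))_+$ and gives $\Phi_{i+1}=c_b-c_a$. The product is at most $\gamma_i$ by (2).

If $a\ge b+2$, the new stocks satisfy $a'\ge b'+1$, so $\Phi_{i+1}=c_{b'+1}-c_{a'}$. By Lemma 3.2(a),
$$\mathbb E\,c_{a'}-\Delta_i(a)=g(p^a,c_{a-1})-g(p^a,c_a),$$
$$\mathbb E\,c_{b'+1}-\Delta_i(b+1)=g(p^b,c_b)-g(p^b,c_{b+1}).$$
The expected change of $\Phi$ is therefore $\gamma_i-g(p^a,c_{a-1})-g(p^b,c_{b+1})$. This is at most $\gamma_i-\gamma_i^+$. ∎

*Proof of Theorem 3.5.* Consider the linear program that chooses a random price or skip for each buyer, and maximizes revenue subject to at most $k$ acceptances in expectation. By duality, its value is $\lambda k+\sum_ih_i(\lambda)$ for some $\lambda\in[0,1]$.

Use its solution until the stock runs out. If $Z$ is the number of buyers who would accept, this loses at most $\mathbb E(Z-k)_+\le\sqrt{\mathrm{Var}\,Z}\le\sqrt k$. By Lemma 3.2(b), randomizing and skipping cannot earn more than $V_1(k)$. So the value of the program is at most $V_1(k)+\sqrt k$. Any table therefore satisfies
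$$\mathbb E\sum_{i:J_i\ge1}g_i(p_i,\lambda)\le\sum_ih_i(\lambda)+\lambda k-\mathrm{Rev}\le r+\sqrt k,$$
which is (3).

For (4), take the windows of Lemma A.1. Gaps are at most $2$, so the failure event of that lemma contributes at most $2/T$. Otherwise, if $J_i$ is outside its window, then $b+1\le J_i^\circ\le a-1$. By Lemma 3.2(a), the costs $c^\circ=c_i(J_i^\circ)$ and $c^+=c_i(J_i^+)$ differ by at most $\Phi_i$. Moreover,
$$g_i(p_i,c^\circ)=\gamma_i^++h_i(c^\circ)-h_i(c^+)+(c^\circ-c^+)\,q_i(p_i).$$
If $J_i>J_i^*$, then $c^\circ\ge c^+$, so this is at most $\gamma_i^++q_i(p_i)\Phi_i$. If $J_i<J_i^*$, then $c_i(J_i^*)\le c^\circ\le c^+$. Since $-q_i^*(J_i^*)$ is a subgradient of $h_i$ at $c_i(J_i^*)$, the expression is then at most $\gamma_i^++q_i^*(J_i^*)\Phi_i$.

Let $s_i$ be the sum of the two sale probabilities. From the first time that $\Phi$ exceeds $x$, the two sellers sell at most $2k$ units. Lemma A.2 thus gives
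$$\mathbb E\sum_is_i\Phi_i=\int_0^1\mathbb E\sum_is_i\mathbf 1\{\Phi_i>x\}\,dx\le2k\int_0^1\min\{1,r/x\}\,dx\le\frac2T+2kr\ln(nT).$$
Together with $\mathbb E\sum_i\gamma_i^+\le r$, this proves (4). ∎

## B Missing Proofs in Section 4

*Proof of Lemma 4.1.* Let $\mathcal E_t\supseteq\mathcal E$ be the event that the inequalities hold for the data before round $t$. Condition on a history in $\mathcal E_t$, and let $\bar V$ be the value function for $\bar q$.

Apply Lemma 3.2(b) to $\bar V$ and the optimal table, run against $q$. Every bracket is nonnegative, because $\bar h_i\ge0$ and $\bar q_i\ge q_i$. So $\bar V_1(k)\ge V_1(k)$. Applying the lemma again to the posted table shows that its loss is at most its expected total excess.

Every excess has absolute value at most $2$, and every loss is at most $k$. So passing from the events $\mathcal E_t$ to $\mathcal E$ costs at most $(2n+k)T\Pr[\mathcal E^c]\le3$. ∎

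## C Missing Proofs in Section 5

Throughout this appendix, fix one buyer, write $u=1/q$, and assume $\mathcal E$.

### C.1 Analysis of the Optimistic Demand Curve

For a price $p$ and an admissible pair, define
$$U_I=\frac{N_I}{Q_I},\qquad D_I=\frac1{Q_I}\sum_{r:p_r\in I}q(p_r)|p_r-p|,\qquad\rho=\frac{D_{I'}}{D_I},\qquad X=\frac{U_{I'}-\rho U_I}{1-\rho}.$$
If $q>0$ on $I$, then $U_I$ and $D_I$ are averages of $u(p_r)$ and $|p_r-p|$ with the same weights $q(p_r)$. So each batch corresponds to a point in the convex hull of the graph of $u$.

**Lemma C.1.** *The estimate (5) lies between $X-O(\delta)(U_I+U_{I'})$ and $X$. Moreover, $X\le u(p)$.*

*Proof.* On $\mathcal E$, we have $|U_I-\hat U_I|\le3\delta\hat U_I$, and likewise for $I'$. The nonzero distance weights in the definition of $\mathcal E$ lie in $[5/6,1]$. So both $\rho/\hat\rho$ and its reciprocal are at most
$$\left(\frac{(1+\delta)(1+1.1\delta)}{(1-\delta)(1-1.1\delta)}\right)^2\le1+14\delta.$$
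Since $\rho,\hat\rho\le5/6$, we get $|\rho-\hat\rho|\le12\delta$. Write $X=U_I+(U_{I'}-U_I)/(1-\rho)$. The fraction in (5) then differs from $X$ by at most $(6\cdot3+36\cdot12)\,\delta\,(\hat U_I+\hat U_{I'})$. This proves the first claim.

For the second, we may assume $q(p)>0$. Since $I$ contains an accepted price, monotonicity gives $q>0$ on $I'$. By convexity, $(u(x)-u(p))/|x-p|$ is nondecreasing as $x$ moves away from $p$. Averaging with weights $q(p_r)|p_r-p|$ gives
$$\frac{U_{I'}-u(p)}{D_{I'}}\le\frac{U_I-u(p)}{D_I}.$$
Offers in $I$ with zero demand only increase the right side. Rearranging gives $X\le u(p)$. ∎

**Lemma C.2.** *We always have $\bar q\ge q$. Every non-probe offer with $\bar q(p)>1/L$ satisfies $\bar q(p)\le18\,q(p)$. The probes to the buyer have total excess $O(\beta\log^2L)$.*

*Proof.* On $\mathcal E$ we have $q\le\mathrm{UCB}$, so $q(p)\le z/2$ for all $p\ge b_z$. With Lemma C.1, this gives $\bar q\ge q$.

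When a search sets $a_z\gets x$, we have $Y_x\ge4\beta$. Hence
$$q(x)\ge(\sqrt{Y_x}-\sqrt\beta)^2/N_x\ge\mathrm{UCB}(x)/9>z/18.$$
A non-probe offer with $\bar q(p)\in(z/2,z]$ has $p<b_z$, and the search at level $z$ is finished. So $p\le a_z$ and $q(p)\ge z/18$.

A probe at price $x$ for level $z$ has excess at most $z+q(x)$. It is made only while $Y_x<4\beta$ and $\mathrm{UCB}(x)>z/2$. These conditions imply $N_xz<18\beta$ and $N_xq(x)<9\beta$. So all such probes together have excess $O(\beta)$. There are $O(\log^2L)$ pairs $(z,x)$. ∎

### C.2 Analysis of the Excess

The *shell* of index $l\ge0$ on a given side of $x$ consists of the grid points on that side whose distance from $x$, in grid steps, lies in $[(6/5)^l,(6/5)^{l+1})$.

Fix a sequence of grid prices $x_1,x_2,\dots$ and an integer $M\ge1$. A set is *heavy* at time $s$ if it contains at least $M$ of the terms before $x_s$. We call $x_s$ *covered* if $\{x_s\}$ is heavy, or if $x_s$ has two heavy shells on the same side whose indices differ by at least $2$.

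**Lemma C.3.** *A sequence with no covered term has length $O(M\log^3L)$.*

*Proof.* The *rank* of a nonempty collection of terms is the least $l\ge0$ such that its diameter is below $2^l$ grid steps. The empty collection has rank $-1$.

We delete terms in stages. The remaining terms always form two collections $A$ and $B$, with every price in $A$ below every price in $B$. Initially $B$ is empty.

Let $x$ be the latest remaining term. By symmetry, assume $x\in A$. Delete $x$ and all remaining terms outside its heavy shells. Since $x$ is not covered, this deletes $O(M\log L)$ terms. Let $A'$ and $B'$ be the survivors to the left and right of $x$.

On each side, the survivors lie in two consecutive shells. Their diameter is therefore at most $0.44$ times the distance from $x$ to any one of them. Since $A'\subseteq A$, the rank of $A'$ is less than that of $A$. The same holds for $B'$ if it meets $A$, and otherwise $B'\subseteq B$.

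In both cases $3^{\mathrm{rank}(A)}+3^{\mathrm{rank}(B)}$ strictly decreases. This quantity takes $O(\log^2L)$ values, which bounds the number of stages. ∎

**Lemma C.4.** *Let $\mathcal A$ be any set of non-probe offers to the buyer, and let $c\in[0,1]$. Put $S=\sum_{s\in\mathcal A}q(p_s)$ and $G=\sum_{s\in\mathcal A}g(p_s,c)$. Then*
$$\sum_{s\in\mathcal A}e_s\le|\mathcal A|/L+\widetilde O\big(\sqrt S+S^{2/5}G^{1/5}\big).$$

*Proof.* Let $c_s$ and $\bar q_s$ be the optimistic cost and curve used for offer $s$. Since $\bar q_s>0$, the maximizer satisfies $p_s\ge c_s$. Since $\bar q_s\ge q$,
$$g(p_s,c_s)\le e_s=(p_s-c_s)\big(\bar q_s(p_s)-q(p_s)\big).$$

Offers with $e_s\le1/L$ contribute at most $|\mathcal A|/L$. Classify the others by three powers of two $\varepsilon,\mu,\xi$. We require $e_s\in(\varepsilon,2\varepsilon]$ and $q(p_s)\in(\mu/2,\mu]$, and we take the least $\xi\ge\max\{\varepsilon,g(p_s,c)\}$. There are $O(\log^3L)$ classes. By Lemma C.2, each satisfies $\varepsilon\le\bar q_s(p_s)\le18\mu$.

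We claim that the size $N$ of a class satisfies
$$N=\widetilde O\Big(\sqrt{\xi/\varepsilon}\cdot\mu/\varepsilon^2\Big).\tag{7}$$
This proves the lemma. Indeed, $N\mu\le2S$. If $\xi=\varepsilon$, then (7) gives $(N\varepsilon)^2=\widetilde O(S)$. Otherwise $N\xi\le2G$, and (7) gives $(N\varepsilon)^{5/2}=\widetilde O(S\sqrt G)$.

**Step 1: Split the class into cells.** Represent offer $s$ by the point $(c_s,q(p_s))$. For offers $r,s$ in the class, (2) gives
$$(c_s-c)(q(p_s)-q(p_r))\le3\xi,\qquad(c_s-c_r)(q(p_s)-q(p_r))\le4\varepsilon.\tag{8}$$
Points with $|c_s-c|\le\varepsilon$ lie in a rectangle of area $2\varepsilon$. Group the others by the sign of $c_s-c$ and by the dyadic range $(x,2x]$ containing $|c_s-c|$. By the first inequality in (8), demands within a group differ by at most $3\xi/x$. So $O(\log L)$ rectangles of area at most $3\xi$ contain all the points.

Let $H=\lceil\sqrt{3\xi/\varepsilon}\rceil$. Enlarge each rectangle to area $H^2\varepsilon$ and cut it into $H\times H$ equal cells. Two points in cells at least four steps apart on an increasing diagonal would violate the second inequality in (8). So each rectangle has at most $8H$ occupied cells. In total there are $\widetilde O(\sqrt{\xi/\varepsilon})$ occupied cells, each of area $\varepsilon$.

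**Step 2: Split a cell into pieces on which $u$ is nearly affine.** Let $c_0$ be the smallest cost of an offer in the cell, and let $h_0=h(c_0)$. By (1), every offer in the cell has $g(p_s,c_0)\le5\varepsilon$. Also,
$$0<p_s-c_s\le\min\{1,2h_0/\mu\}.\tag{9}$$
Consider the convex function
$$F(p)=u(p)-\frac{p-c_0}{h_0}=\frac{u(p)\,g(p,c_0)}{h_0}.$$
On the grid interval spanned by the cell's prices, we have $q\in(\mu/2,\mu]$ and $0\le F\le10\varepsilon/(\mu h_0)$. Let $K$ be a large absolute constant. A convex function has at most two monotone parts, so this interval splits into at most $2K$ pieces on which $F$ varies by at most $10\varepsilon/(K\mu h_0)$.

**Step 3: Each piece contains few offers.** Set $M=\lceil K^2\beta\mu/\varepsilon^2\rceil$, which is $\widetilde O(\mu/\varepsilon^2)$ because $\mu/\varepsilon^2\ge1/18$. Consider the sequence of the cell's offers in one piece. We show that none of them is covered.

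A heavy interval inside the piece has $Q_I\ge K^2\beta\mu^2/(2\varepsilon^2)$. Since $\varepsilon\le18\mu$, for large $K$ this gives $\sqrt{\beta/Y_I}\le3\varepsilon/(K\mu)\le1/10$.

If $\{p_s\}$ is heavy, then $e_s\le\mathrm{UCB}(p_s)-q(p_s)=O(\varepsilon/K)$.

If $p_s$ is covered by two heavy shells, their intersections with the piece form an admissible pair. The formula for $X$ is exact for affine functions. So $u(p_s)-X$ is at most $(1+\rho)/(1-\rho)\le11$ times the variation of $F$ on the piece. By Lemma C.1,
$$u(p_s)-\frac1{\bar q_s(p_s)}=O\Big(\frac{\varepsilon}{K\mu h_0}+\frac{\varepsilon}{K\mu^2}\Big).$$
Multiply by $q(p_s)\bar q_s(p_s)\le18\mu^2$ and use (9). This again gives $e_s=O(\varepsilon/K)$.

For large $K$, both cases contradict $e_s>\varepsilon$. By Lemma C.3, the piece contains $\widetilde O(\mu/\varepsilon^2)$ offers. Summing over pieces and cells proves (7). ∎

## D Missing Proofs in Section 6

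Recall that $m=n-k\ge\max\{k,n/2\}$, and that the last $k$ buyers fix $\Delta_{m+1}(j)=w_j$.

### D.1 One Multiplier per Buyer

The general family below adapts the single-buyer construction of [11].

**Lemma D.1.** *Theorem 6.1(a) holds. Over regular distributions, every algorithm has worst-case regret $\Omega(\sqrt{nT/k})$.*

*Proof.* Let $k'\in\{1,k\}$ be chosen later, let $a=k'/(200m)$, and let $\eta$ be a small constant. For a cost $\lambda\in[0.25,0.26]$, define
$$1/q^0(p)=\max\{1,\ (1-2\lambda)p/a,\ (p-\lambda)/a\}.$$
Then $(p-\lambda)q^0(p)\le a$, with equality on $[1/2,1]$. We define two families of curves $q^1,\dots,q^K$, with disjoint price sets $I_1,\dots,I_K$.

- *General family.* Let $K=\lceil(kT/n)^{1/3}/\eta\rceil$ and $\varepsilon=1/(2K)$. Let $x_b=1/2+b\varepsilon$ and $I_b=(x_{b-1},x_b]$. Set $q^b=\min\{(1+\varepsilon)q^0,\ q^0(x_{b-1})\}$ on $I_b$, and $q^b=q^0$ elsewhere. Put $\hat a=(1+\varepsilon)a$.
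- *Regular family.* Let $K=2$, $\varepsilon=\eta\sqrt{n/(kT)}$, $I_1=[0,3/4)$, $I_2=[3/4,1]$ and $\hat a=a$. Set
$$\frac1{q^1(p)}=\max\Big\{\frac1{q^0(p)},\frac{p-\lambda+\varepsilon(p-1/2)}a\Big\},\qquad\frac1{q^2(p)}=\max\Big\{\frac1{q^0(p)},\frac{p-\lambda+\varepsilon(1-p)}a\Big\}.$$

In both families, $\max_p(p-\lambda)q^b(p)=\hat a$, and every price outside $I_b$ has gap at least $a\varepsilon/4$. Also $p\,q^b(p)\le3a$. Wherever $q^b\ne q^0$, both are $\Theta(a)$, both are below $1/2$, and they differ by $O(a\varepsilon)$. So at each price, the Bernoulli divergences satisfy $\sum_b\mathrm{KL}(q^0(p)\,\|\,q^b(p))=O(a\varepsilon^2)$.

Give each buyer $i\le m$ a fixed cost $\lambda_i$ and an independent uniform index $b_i$. Fix the other buyers, and compare with the instance in which buyer $i$ has curve $q^0$. By the chain rule and Pinsker's inequality, the expected number of rounds in which $i$ receives an offer in $I_{b_i}$ is at most
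$$T/K+T\cdot O\big(\sqrt{Ta\varepsilon^2/K}\big)\le5T/8.\tag{10}$$
We show that the regret is $\Omega(k'\varepsilon T)$ in two cases.

**C1: When $k'=1$.** Let $w_1=\dots=w_{k-1}=1$, $w_k=1/4$ and $\lambda_i=1/4+(m-i)\hat a$. In every instance, $c_i(j)=1$ for $j<k$ and $c_i(k)=\lambda_i$.

Consider the probability that one of the first $m$ buyers buys, averaged over rounds and instances. If it exceeds $1/4$, the average revenue is at most $V_{m+1}(k)-1/16+3am$, so the regret is $\Omega(T)$. Otherwise, by (10), each of these buyers is reached with full stock and receives no offer in $I_{b_i}$ in at least $T/8$ rounds in expectation. Lemma 3.2(b) then gives regret at least $ma\varepsilon T/32$.

**C2: When $k'=k\ge C\ln(2T)$, for a large constant $C$.** Let all $w_j$ and $\lambda_i$ equal $1/4$. The revenue is at most $k/4$ plus the sum of $p_i-1/4$ over sales to the first $m$ buyers. By (10), its average is at most $k/4+m\hat a-3ma\varepsilon/32$.

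Now post optimal prices in $[1/2,1]$ for cost $1/4$ until the stock runs out. This earns at least $k/4+m\hat a-\mathbb E(Z-k)_+$, where $Z$ is a sum of independent Bernoulli variables with mean at most $k/40$. Finally,
$$\mathbb E(Z-k)_+\le\mathbb Ee^{Z-k}\le e^{-k/2}\le ma\varepsilon/32.$$

For general distributions, use C2 when it applies and C1 otherwise. For regular distributions, use C1. ∎

### D.2 Many Multipliers per Buyer

**Lemma D.2.** *There is a constant $k_0$ such that the bound in Theorem 6.1(b) holds over regular distributions for all $k\ge k_0$.*

*Proof.* We choose a small constant $\kappa$, then a large constant $A$, and then a small constant $\eta\le\kappa/(60A)$. Set $k_0=1/\eta^2$. Until the last line of the proof, implied constants do not depend on $A$ or $\eta$.

**Step 1: Choose the scales.** Let $D\ge1$ be the least power of two such that
$$\varepsilon:=\eta\sqrt{\frac{mk\max\{\sqrt k,D\}^3}{TD}}\le\kappa D^2.$$
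Doubling $D$ divides $\varepsilon/D^2$ by at most $2^{5/2}$. So either $D=1$ or $\varepsilon\ge\kappa D^2/6$. Rearranging these inequalities gives three facts.

- If $D>\sqrt k$, then $T<m$ and $D\le k/(10A)$.
- If $1<D\le\sqrt k$, then $\sqrt k/D\ge(T/m)^{1/5}$.
- If $D\le\sqrt k$, then $\sqrt k/D\le T$.

Define
$$W=A\max\{\sqrt k,D\}\le\frac k{10},\qquad\sigma=\frac1{2W},\qquad a=\frac k{4m},\qquad\omega=\frac1{100m},\qquad\gamma=\sigma\omega\varepsilon.$$
We will prove that the regret is $\Omega(mT\gamma)$. By the first two facts, this suffices, because
$$mT\gamma=\frac\eta{200A}\sqrt{mkT\max\{1,\sqrt k/D\}}.\tag{11}$$

Let $\mu_i=k-(i-1)a$, and call $j-\mu_i$ the *offset* of stock $j$ at buyer $i$. We use the following *drift bound*. Suppose a stock process starts with offset at most $W/2$ in absolute value. Suppose also that its conditional probability of decreasing by one is within $2\omega W$ of $a$ whenever the absolute offset is at most $W$. Then, with probability $1-O(A^{-2})$, its offset changes by less than $W/10$ up to time $m+1$. Indeed, until that happens the total drift is at most $W/50$ and the martingale part has variance at most $k$, so Kolmogorov's inequality applies.

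**Step 2: Construct the base instance.** Let $w_j$ be $1/2-\sigma(j-\mu_{m+1})$, clipped to $[0,1]$. Let $\omega_i=0$ for $i\le m/2$ and $\omega_i=\omega$ otherwise. For $0\le j\le k+1$, put
$$q_{i,j}=a+\omega_i(j-\mu_i)\in[0.96a,1.04a].$$

We define buyers $m,m-1,\dots,1$ in turn. Given the costs $c_i(j)$ determined by later buyers, let $R_i$ be the concave piecewise linear function on $[0,1]$ with $R_i(0)=0$ and the following slopes:

- slope $1$ up to $q_{i,1}$;
- slope $c_i(j)$ on $[q_{i,j},q_{i,j+1}]$, for $1\le j\le k$;
- slope $0$ afterwards.

Buyer $i$ has demand $q_i^0(p)=\max\{x\in[0,1]:R_i(x)\ge px\}$. It is regular, since $1/q_i^0$ is a maximum of affine functions.

The price $p_{i,j}=R_i(q_{i,j})/q_{i,j}\ge0.9$ has demand $q_{i,j}$ for $j\ge1$. It is optimal for both $c_i(j)$ and $c_i(j-1)$. Write $d_i(j)=\Delta_i(j-1)-\Delta_i(j)$ and $d_i(0)=0$. Lemma 3.2(a) gives
$$\Delta_i(j)=(1-q_{i,j})\Delta_{i+1}(j)+q_{i,j}\Delta_{i+1}(j-1),$$
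$$d_i(j)=(1-q_{i,j})\,d_{i+1}(j)+q_{i,j-1}\,d_{i+1}(j-1).$$
The weights in the second recursion sum to $1-\omega_i$, and $\prod_i(1-\omega_i)\ge0.99$. After normalization, each recursion averages its terminal values over a process that satisfies the drift bound. Hence, for $i\le m$, $j\le k$ and $|j-\mu_i|\le2W/5$,
$$c_i(j)\in[0.15,0.85],\qquad\sigma/2\le c_i(j-1)-c_i(j)\le\sigma.\tag{12}$$
From now on, $V$, $c_i$, $h_i$ and $g_i$ refer to the base instance.

**Step 3: Perturb the second half.** Fix $m/2<i\le m$ and drop it from the notation. Let $\phi(z)=(1-z^2/16)_+^2$. Its derivative is Lipschitz, and $\phi'\le-1/5$ on $[1,3]$.

For each integer $b$ with $|bD-\mu_i|\le W/4$, define a *bump* $\phi_b$ on prices. It equals $\phi(j/D-b)$ at $p_j$ for $|j-bD|\le4D$, is linear between these prices, and vanishes elsewhere. At most $9$ bumps are nonzero at any price. With independent uniform signs $\theta_{i,b}$, set
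$$\psi=\sum_b\theta_{i,b}\phi_b,\qquad\frac1{q^\theta}=\frac1{q^0}-\frac\gamma{a^2}\psi.$$

We check that $q^\theta$ is regular. Put $h_j=h(c(j))$, which is $\Theta(a)$ in the range of (12). On $[p_{j+1},p_j]$ we have $1/q^0(p)=(p-c(j))/h_j$. Since $h_j-h_{j-1}=q_j\,(c(j-1)-c(j))=\Theta(a\sigma)$, the slope of $1/q^0$ increases by $\Theta(\sigma/a)$ at $p_j$.

The lengths $p_j-p_{j+1}=h_j\omega/(q_jq_{j+1})$ are $\Theta(\omega/a)$, and consecutive lengths have ratio $1+O(1/W)$. So the slope of $\psi$ changes by $O(a/(\omega D^2))$ at $p_j$. After multiplication by $\gamma/a^2$, this is $O(\kappa\sigma/a)$. For small $\kappa$, the function $1/q^\theta$ is therefore convex. It equals $1$ near price $0$, so $q^\theta$ is a regular demand curve.

Since $\gamma/a=O(1/A)$, the change in demand is
$$\delta_i(p):=q_i^\theta(p)-q_i^0(p)=\gamma\big[(q_i^0(p)/a)^2\,\psi_i(p)+O(1/A)\big].\tag{13}$$
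For all other buyers, $\delta_i=0$. By Lemma 3.2(b), every table earns
$$V_1(k)-\mathbb E\sum_{\mathrm{offers}}g_i(p_i,c_i(J_i))+\mathbb E\sum_{\mathrm{offers}}(p_i-c_i(J_i))\,\delta_i(p_i)\tag{14}$$
in the instance $\theta$.

**Step 4: A seller who knows $\theta$ gains $\Omega(m\gamma)$.** Let $s=\lceil\varepsilon/(400D)\rceil$. Then $\kappa/2400\le s/D\le1$. For a perturbed buyer and a stock $j$ with $|j-\mu_i|\le W/10$, put
$$\alpha_l=(p_{j+l}-c(j))(q_{j+l}/a)^2,\qquad X_l=\gamma\,\alpha_l\,\psi(p_{j+l}).$$
The seller posts $p_{j+s}$ if $X_s>X_0$, and $p_j$ otherwise. In all other states of the first $m$ buyers she posts $p_{i,j}$. She prices the last $k$ buyers optimally.

We have $\alpha_0\ge1/25$ and $|\alpha_s-\alpha_0|=O(s/k)=O(s/(AD))$. Take $b$ with $j/D-b\in[1,2)$. The coefficient of $\theta_{i,b}$ in $X_s-X_0$ then has absolute value at least $\gamma s/(200D)$. Both variables have mean zero, so
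$$\mathbb E\max\{X_0,X_s\}=\tfrac12\,\mathbb E|X_s-X_0|\ge\frac{\gamma s}{400D}.$$
By (12), the gap of $p_{j+s}$ is at most $\sigma\omega s(s-1)/2\le\gamma s/(800D)$.

The stock $J_i$ is independent of the signs of buyer $i$. So such a state contributes $\Omega(\gamma)-O(\gamma/A)$ to (14) in expectation, and any other state contributes at least $-O(\gamma/A)$. By the drift bound, the offset stays below $W/10$ with probability at least $1/2$. For large $A$,
$$\mathbb E_\theta\,\mathsf{OPT}\ge V_1(k)+\Omega(m\gamma).\tag{15}$$

**Step 5: A learner cannot cheaply steer the stock.** Fix any algorithm. In this step, expectations include $\theta$ and a uniformly random round. If the expected total gap in (14) exceeds $m\sup|\delta_i|$, the average revenue is at most $V_1(k)$ and we are done. So assume that the expected total gap is $O(m\gamma)$.

Generate each sale by comparing its probability with a fresh uniform variable. Use the same variables to run a reference stock $J_i^*$ that starts at $k$ and, while positive, sells with probability $q_{i,J_i^*}$. This process is independent of $\theta$ and of earlier rounds.

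During the first half it follows a binomial law with variance $\Omega(k)$. Afterwards, each step multiplies its largest point probability on positive stocks by at most $1+\omega$. Hence
$$\Pr[J_i^*=j]=O(1/\sqrt k)\qquad\text{for }m/2<i\le m,\ j\ge1.\tag{16}$$

Let $\tau$ be the first buyer at which either process has absolute offset above $W/5$. Put $f_i=\mathbf 1\{i<\tau\}\,|q_i^0(p_i)-q_{i,J_i}|$. For $i<\tau$, consider quantiles more than $\omega D$ away from $q_{i,J_i}$. By (12), the slope of $R_i$ there differs from $c_i(J_i)$ by at least $\sigma D/2$. Therefore
$$f_i\le\omega D+\frac{2\,g_i(p_i,c_i(J_i))}{\sigma D}.$$
Since $\gamma\le\sigma\omega D^2$, we get $\sum_{i\le m}\mathbb Ef_i=O(m\omega D)=O(D)$.

Let $Z_i$ count the buyers before $\min\{i,\tau\}$ at which exactly one process sells. Then
$$\mathbb EZ_{i+1}\le(1+\omega)\,\mathbb EZ_i+\mathbb Ef_i+O(\gamma),$$
so $\mathbb EZ_{m+1}=O(D)$. The drift bound for $J^*$ and Markov's inequality give $\Pr[\tau\le m]=O(1/A)$.

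If $i<\tau$ and $\phi_b(p_i)>0$, then $|J_i^*-bD|\le4D+f_i/\omega+Z_i$. Choose a perturbed buyer uniformly at random and apply Markov's inequality again. Except with probability $O(1/A)$,
$$\phi_b(p_i)>0\quad\Longrightarrow\quad|J_i^*-bD|\le(A+4)D\qquad\text{for every }b.\tag{17}$$

**Step 6: The learner gains little from the bumps.** Let $N_0=A^3TD/W$, which is at least $1$ by the third fact in Step 1. By (13), the last sum in (14), added over all rounds, equals
$$O(mT\gamma/A)+\gamma\sum_{i,b}\mathbb E\Big[\theta_{i,b}\sum_{\text{offers to }i}(p_i-c_i(J_i))\,(q_i^0(p_i)/a)^2\,\phi_b(p_i)\Big].$$
For each bump, call the first $\lfloor N_0\rfloor$ offers with $\phi_b(p_i)>0$ *early* and the remaining ones *late*.

The early part of the inner sum is at most $2N_0$ in absolute value. It is determined by the history stopped at the $\lfloor N_0\rfloor$-th such offer. Flipping $\theta_{i,b}$ changes the law of this history by a divergence of $O(N_0\gamma^2/a)=O(\eta^2)$. By Pinsker's inequality, the early part contributes $O(\eta N_0)$ to the expectation. Each buyer has at most $W/D$ bumps, so early offers contribute $O(A^3\eta\,mT\gamma)$ in total.

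If $D>\sqrt k$, then $N_0>T$ and there are no late offers. Otherwise, at the start of any round, at most $18T/N_0$ bumps of a buyer have used up their early offers. This set of bumps is independent of that round's $J^*$. By (16) and (17), the average probability of a late offer is at most
$$O(1/A)+\frac{18T}{N_0}\cdot O\Big(\frac{AD}{\sqrt k}\Big)=O(1/A).$$
So late offers contribute $O(mT\gamma/A)$.

The average revenue of the algorithm is thus at most $V_1(k)+O(1/A+A^3\eta)\,m\gamma$. Choose $A$ large and then $\eta$ small. Comparing with (15) gives regret $\Omega(mT\gamma)$ for some $\theta$, and (11) completes the proof. ∎

### D.3 Removing Atoms

**Lemma D.3.** *The lower bounds for regular distributions also hold when all distributions have densities.*

*Proof.* Both regular constructions use finitely many instances. In each, the only atom of buyer $i$ is at the top $\bar v_i$ of the support, and $\bar v_i$ does not depend on the hidden parameters.

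Let $\xi>0$ be small. If $\bar v_i>0$, multiply $q_i(p)$ by $\min\{1,(\bar v_i-p)_+/\xi\}$. The new reciprocal is a product of positive, nondecreasing convex functions, so it is convex. If $\bar v_i=0$, use the uniform distribution on $[0,\xi]$. All the new distributions are regular and have densities.

As $\xi\to0$, the demand at every price converges to the original demand, except that the price $\bar v_i>0$ becomes a skip. For a fixed algorithm, dominated convergence shows that its revenue tends to that of an algorithm with skipping on the original instance. Lowering prices by $\xi$, as in the proof of Lemma 3.3, shows that $\mathsf{OPT}$ drops by at most $k\xi$. Lemmas D.1 and D.2 allow skipping, so their bounds hold for all sufficiently small $\xi$. ∎
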